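\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}

\title[Imaginaries in bounded PRC fields]{A short proof that bounded pseudo real closed fields eliminate imaginaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
After naming an elementary subfield, a bounded pseudo real closed field eliminates imaginaries and its algebraic closure has the exchange property. Consequently it is rosy. We give a short proof from the basic algebra of ordered fields. The density and decomposition theorems of the known proof are replaced by an argument that moves a point across finitely many real roots, one root at a time.
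\end{abstract}

\maketitle

\section{Introduction}

A field $F$ is \emph{pseudo real closed} (PRC) if it is existentially closed, as a ring, in every regular extension to which all its orderings extend. Equivalently, every absolutely irreducible $F$-variety with a simple point in each real closure of $F$ has an $F$-point \cite[Theorem 1.2]{Pr}. PRC fields are customarily of characteristic zero; we only require them to be perfect. Those with no orderings are the perfect pseudo algebraically closed (PAC) fields. A field is \emph{bounded} if it has finitely many extensions of each finite degree.

\begin{mainthm}
Let $F$ be a bounded PRC field, let $N\preceq F$, and let $T^*$ be the theory of $F$ in the language of rings with constants for $N$.
\begin{enumerate}
\item In a model of $T^*$, the algebraic closure of a set $S$ consists of the elements that are algebraic over the field $N(S)$. In particular, it has the exchange property.
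\item $T^*$ eliminates imaginaries.
\item $T^*$ and $\mathrm{Th}(F)$ are rosy and \th-minimal, that is, of $\mathrm U^{\text{\th}}$-rank one.
\end{enumerate}
\end{mainthm}

\subsection*{Previous work}
The PAC case is due to Hrushovski \cite{Hr}. The general statement is Onshuus's Theorem 4.1.2 in \cite{On}, together with the consequence he draws from it. His argument for (2) applies Hrushovski's theorem to $F(\sqrt{-1})$. That step is incomplete as written, since an imaginary of $F$ need not be an imaginary of the pure field $F(\sqrt{-1})$.

The simplest complete proof I know of is Montenegro's \cite{Mo1}, in which a small gap was repaired by Montenegro and Rideau-Kikuchi \cite{MR}. It takes the PAC and real closed cases as known, and uses:
\begin{enumerate}
\item[(i)] Jarden's elementary equivalence theorem for PRC fields;
\item[(ii)] a density theorem for definable sets \cite{Mo2}, which rests on approximation theorems for the orderings and on o-minimality;
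\item[(iii)] an auxiliary many-sorted theory $VO_n$, with quantifier elimination and a canonical decomposition of its definable sets into maximal multi-intervals;
\item[(iv)] Neumann's lemma and elimination of imaginaries in algebraically closed fields, to find independent representatives of an imaginary;
\item[(v)] an amalgamation theorem for types \cite[Theorem 3.21]{Mo2}.
\end{enumerate}

\subsection*{What is new}
The contribution is the proof of (2), which uses none of (i)--(iv). The main new step is Proposition~\ref{descent}, which makes (ii) and (iii) unnecessary. Suppose a property of a generic point on a curve is definable over each of two independent fields $B,C\supseteq E$. As the point moves in one ordering, the property can change only at a value algebraic over $B$, and only at a value algebraic over $C$. Such a value is algebraic over $E$, so it is never met while the point keeps its type over $E$.

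A direct back-and-forth argument replaces (i), and the choice of a polynomial with fewest monomials replaces (iv). Of (v) we need only a version in transcendence degree one, which we prove with a single tensor product. All numbers of orderings are treated at once, so the PAC and real closed cases are proved along with the rest.

The use of amalgamation to eliminate imaginaries goes back to \cite{Hr}, and the reduction to transcendence degree one is from \cite{Mo1}. The proof of (1) is the usual one (compare \cite[Lemma 2.6]{Mo2}), and the deduction of (3) is standard (compare \cite[\S3]{On}). Both are included for completeness.

\subsection*{What is assumed}
We write $\wt K$ for an algebraic closure of $K$. We use textbook facts on real closures and regular extensions \cite[Chapters VIII and XI]{La}. In particular, $L/K$ is regular if and only if $L\otimes_K\wt K$ is a field. For perfect $K$, this means that $K$ is relatively algebraically closed in $L$. If $L/K$ is regular and $K'/K$ is any extension, then $L\otimes_KK'$ is a domain whose fraction field is regular over $K'$. If moreover $L$ and $K'$ are algebraically independent over $K$ in a common extension, they are linearly disjoint. We also use three classical facts.

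\begin{enumerate}
\item[(A)] The PRC fields form an elementary class \cite[Theorem 4.1]{Pr}. (For PAC fields see \cite[\S11.3]{FJ}.)

\item[(B)] A PRC field $K$ with exactly $n$ orderings $<_1,\dots,<_n$ is existentially closed, in the language of rings with these orderings, in every regular extension $L$ equipped with extensions of them \cite[Theorem 1.7]{Pr}.\footnote{This is a small step from the definition. Suppose $u>_i0$ in $L$. Put $c_i=1$, and for $j\ne i$ choose $c_j\in K$ with $c_j>_i0$ and $c_j<_j0$. The function field of the smooth quadric $u=y^2+\sum_jc_jz_j^2$ is regular over $L$, and all $n$ orderings extend to it. In $K$, this equation and $u\neq0$ force $u>_i0$. So inequalities can be replaced, one at a time, by ring conditions.}

\item[(C)] If $K_1,K_2$ are ordered extensions of an ordered field $K$ and $K_1\otimes_KK_2$ is a domain, then its fraction field has an ordering extending those of $K_1$ and $K_2$ (\cite{vdD}; see \cite[2.2]{Mo2}). If $K_1/K$ is algebraic, this ordering is unique, because $K_1$ has only one order-preserving $K$-embedding into the real closure of $K_2$.
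\end{enumerate}

\section{Embeddings and algebraic closure}

Let $\F\succeq F$ be a monster model of $T^*$. It is PRC by (A). The operators $\acl$ and $\dcl$ are taken in $\F^{\mathrm{eq}}$. \emph{All embeddings are field embeddings fixing $N$ pointwise.} Call a subfield of $\F$ \emph{closed} if it is small, contains $N$, and is relatively algebraically closed in $\F$. A closed field is perfect, so $\F$ is regular over it. Write $\cl(S)$ for the least closed field containing $S$.

Boundedness is used in two ways. First, for each $d$ there is an irreducible $p\in F[X]$ such that every polynomial of degree $d$ over $F$ splits in $F[X]/(p)$. This is a first-order property of the coefficients of $p$. So we may take $p\in N[X]$, and $p$ keeps the property over $\F$. Hence
\[
\wt\F=\F\wt N=\F\otimes_N\wt N .
\]
Second, $\F$ has finitely many square classes, all represented in $N$. So $\F$ has finitely many orderings $<_1,\dots,<_n$, where $n\ge0$, and each is definable over $N$. Subfields of $\F$ carry the restrictions of these orderings.

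\begin{lemma}\label{closed}
A small field $K$ with $N\subseteq K\subseteq\F$ is closed if and only if $K\otimes_N\wt N$ is algebraically closed. An embedding of a closed field into $\F$ has closed image and preserves each $<_i$.
\end{lemma}

\begin{proof}
Let $K'=\cl(K)$. Then $\F$ and $\wt K$ are linearly disjoint over $K'$. The subfield $K'\wt N$ of $\wt K$ already generates $\wt\F$ over $\F$, so it equals $\wt K$. Thus $\wt K=K'\otimes_N\wt N$, and this equals $K\otimes_N\wt N$ exactly when $K=K'$. This criterion is preserved by embeddings. Finally, every element of a closed field $K$ has the form $cv^2$ with $c\in N$ and $v\in K$, so embeddings preserve its signs.
\end{proof}

\begin{lemma}\label{embed}
Let $K$ be closed, and let $L$ be a small regular extension of $K$ equipped with extensions of $<_1,\dots,<_n$. Then there is a $K$-embedding $L\to\F$ preserving the $n$ orderings.
\end{lemma}

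\begin{proof}
The field $\Frac(L\otimes_K\F)$ is regular over $\F$. By (C) it has $n$ orderings extending those of $L$ and $\F$. By (B), the quantifier-free ordered diagram of $L$ over $K$ is finitely satisfiable in $\F$. Apply saturation.
\end{proof}

\begin{lemma}\label{types}
Let $K$ be closed. Every embedding $K\to\F$ extends to an automorphism of $\F$, and $\acl(K)\cap\F=K$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{closed} and~\ref{embed}, an embedding $K\to\F$ extends to any closed field containing $K$, again with closed image. So the isomorphisms between closed fields form a back-and-forth system. They are therefore elementary, and extend to automorphisms.

Let $L=\acl(K)\cap\F$, a closed field. By (C) and Lemma~\ref{embed}, embed $\Frac(L\otimes_KL)$ into $\F$ over the first factor. On the second factor this gives a $K$-embedding of $L$. It is elementary, so its image lies in $L$. Thus $1\otimes L\subseteq L\otimes1$, which forces $L=K$.
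\end{proof}

This proves part (1) of the Theorem. It also shows that an embedding $x$ of a closed field $K$ has a well-defined value $x(e)$ at every imaginary $e\in\dcl(K)$.

\section{Amalgamation}\label{sec:amalg}

The following is a special case of a standard specialization argument; compare \cite[1.9]{CH}.

\begin{lemma}\label{special}
Let $P,Q$ be algebraically closed subfields of an algebraically closed field $\Omega$, and let $s\in\Omega$ be transcendental over $PQ$. Then the compositum $\wt{P(s)}\,\wt{Q(s)}$ is regular over $PQ$.
\end{lemma}

\begin{proof}
As $PQ$ is perfect, it suffices to show that any element $u$ of the compositum that is algebraic over $PQ$ lies in $PQ$. Write $u=p(v,w)/q(v,w)$, where $p,q$ have integer coefficients, the entries of $v$ are roots of monic polynomials over $P(s)$, and those of $w$ are roots of monic polynomials over $Q(s)$. The existence of $v,w$ satisfying these equations, with all denominators nonzero, is a first-order property of $s$ in $\Omega$ with parameters in $PQ(u)$. Since $s$ is transcendental over that field, all but finitely many elements of $\Omega$ have the property. Choose one in the infinite field $P\cap Q$. Its witnesses $v$ and $w$ lie in $P$ and $Q$ respectively, so $u\in PQ$.
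\end{proof}

Now let $E$ be closed, and let $A,B,C$ be closed fields of transcendence degree one over $E$, with $B\neq C$. Then $M=\cl(B\cup C)$ has transcendence degree two over $E$. Fix $t\in A\setminus E$. Call an $E$-embedding $x\colon A\to\F$ \emph{generic} if $x(t)\notin M$.

For a field $K$ between $E$ and $M$, put
\[
A_K=\Frac(A\otimes_EK)=A\otimes_{E(X)}K(X),
\]
where $E(X)$ is identified with $E(t)\subseteq A$. This field is regular over $K$. By linear disjointness, a generic $x$ extends to a $K$-isomorphism $A_K\to x(A)K$. In particular, $x$ \emph{induces} $n$ orderings on $K(X)$ through $X\mapsto x(t)$.

\begin{lemma}\label{amalg}
If generic embeddings $x,y$ induce the same $n$-tuple of orderings on $C(X)$, then $\beta x=\gamma y$ for some $\beta\in\Aut(\F/B)$ and $\gamma\in\Aut(\F/C)$.
\end{lemma}

\begin{proof}
Put $K=\cl(x(A)\cup B)$, $K'=\cl(y(A)\cup C)$ and $D=A_C$. Embed $D$ in the compositum $KM$ using $x$, and in $K'$ using $y$. For each $i$, the two resulting orderings of $D$ agree on $A$ by Lemma~\ref{closed} and on $C(X)$ by hypothesis. So they agree on $D$, by the uniqueness in (C). Consider
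\[
L=KM\otimes_DK'.
\]

Let $P=\wt{x(A)}$, $Q=\wt C$ and $s\in B\setminus E$. Since $M(x(t))$ has transcendence degree three over $E$, the element $s$ is transcendental over $PQ$. Tensoring with $\wt N$ over $N$ turns each closed field into its algebraic closure, so
\[
L\otimes_M\wt M\;=\;L\otimes_N\wt N\;=\;\Bigl(\wt{P(s)}\,\wt{Q(s)}\Bigr)\otimes_{PQ}\wt{K'} .
\]
The last factor is algebraic over $PQ$, so the right side is a field by Lemma~\ref{special}. Hence $L$ is a domain algebraic over $KM$. It is therefore a field, and it is regular over $M$.

By (C), the $n$ orderings extend to $L$. Lemma~\ref{embed} gives an $M$-embedding $L\to\F$. Its restriction $\beta$ to $K$ fixes $B$, and its restriction $\gamma$ to $K'$ fixes $C$. We have $\beta x=\gamma y$ because $A\subseteq D$. Extend $\beta$ and $\gamma$ to automorphisms by Lemma~\ref{types}.
\end{proof}

\section{Elimination of imaginaries}

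\begin{proposition}\label{descent}
Let $E$ be closed, $t\in\F$, $A=\cl(E\cup\{t\})$ and $e\in\dcl(A)$. If $t\notin\acl(Ee)$, then $e\in\dcl(E)$.
\end{proposition}

\begin{proof}
By hypothesis, $\Aut(\F/Ee)$ can move $t$ out of any small set. Choose $\sigma$ in this group with $\sigma(t)\notin A$. Use the notation of Section~\ref{sec:amalg}, with $B=A$ and $C=\sigma(A)$. Then $e\in\dcl(B)\cap\dcl(C)$. We shall prove:
\begin{equation}\tag{$*$}
\text{for all generic $x$ and $y$,}\qquad x(e)=e\iff y(e)=e .
\end{equation}
This suffices. Given $\tau\in\Aut(\F/E)$, choose $x\in\Aut(\F/Ee)$ with $x(t)\notin M\cup\tau^{-1}(M)$. Then $x$ and $\tau x$ are both generic on $A$, so $\tau(e)=\tau x(e)=e$.

\smallskip
\emph{Step 1: finitely many signs decide whether $x(e)=e$.}
Suppose generic $x,y$ induce the same orderings on $C(X)$. The automorphisms $\beta,\gamma$ of Lemma~\ref{amalg} both fix $e$, so $x(e)=e$ if and only if $y(e)=e$. Now regard $x$ as the tuple $(x(a))_{a\in A}$. Being a generic embedding is a type-definable condition, and $x(e)=e$ is a definable one. By compactness there is a finite set $G_C\subseteq C[X]\setminus\{0\}$ such that, for generic $x$, the signs of the elements $g(x(t))$, $g\in G_C$, in the $n$ orderings decide whether $x(e)=e$. By symmetry, there is a finite set $G_B\subseteq B[X]\setminus\{0\}$ with the same property.

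\smallskip
\emph{Step 2: the $n$ positions of $x(t)$ can be prescribed separately.}
Let $M_i$ be the real closure of $(M,<_i)$, and let $E_i\subseteq M_i$ be the real closure of $E$. Recall that the orderings of $M(X)$ extending $<_i$ correspond to the cuts of $M_i$, that is, its partitions into a lower and an upper set, either possibly empty. Restricting the ordering to $E(X)$ corresponds to restricting the cut to $E_i$. Call a cut of $M_i$ \emph{admissible} if its restriction to $E_i$ is the cut given by the ordering $<_i$ of $E(t)$.

By Lemma~\ref{closed}, a generic embedding induces an admissible cut of each $M_i$. Conversely, choose an admissible cut of each $M_i$. The corresponding orderings of $M(X)$ agree on $E(X)$ with those of $A$. So they extend to $A_M=A\otimes_{E(X)}M(X)$ by (C). Lemma~\ref{embed}, applied to $A_M/M$, gives a generic embedding inducing the chosen cuts.

\smallskip
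\emph{Step 3: cross one root at a time.}
Let $x,y$ be generic. Pass from the $n$ cuts of $x$ to those of $y$ in finitely many moves. Each move shifts a single cut towards its target and crosses at most one root of the polynomials in $G_B\cup G_C$. A cut between two admissible cuts is admissible, so by Step 2 every stage is induced by a generic embedding.

A crossed root $\alpha\in M_i$ lies between two admissible cuts, so $\alpha\notin E_i$. Thus $\alpha$ is transcendental over $E$. It cannot be algebraic over both $B$ and $C$, for then $M$ would be algebraic over $E(\alpha)$. Hence each move preserves all the signs of $G_B$ or all the signs of $G_C$. By Step 1, no move affects whether the embedding fixes $e$. This proves $(*)$. (If $n=0$, no moves are needed.)
\end{proof}

\begin{proof}[Proof of part (2) of the Theorem]
Let $e$ be an imaginary and let $E_0=\acl(e)\cap\F$, a closed field. Choose a closed $A\supseteq E_0$ with $e\in\dcl(A)$ and with $d=\trdeg(A/E_0)$ least possible; $d$ is finite. Suppose $d>0$, and let $s=(s_1,\dots,s_d)$ be a transcendence basis of $A$ over $E_0$.

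We claim that $\sigma(s)$ is algebraically independent over $A$ for some $\sigma\in\Gamma=\Aut(\F/E_0e)$. Otherwise, by compactness, some nonzero polynomial over $\F$ vanishes on the whole orbit $\Gamma s$. Take such a polynomial $g$ with fewest monomials and with one coefficient equal to $1$. For $\sigma\in\Gamma$, the polynomial $\sigma(g)-g$ also vanishes on $\Gamma s$ and has fewer monomials, so it is zero. The coefficients of $g$ therefore lie in $\dcl(E_0e)\cap\F=E_0$. Since $g(s)=0$, this contradicts the choice of $s$.

Take $\sigma$ as in the claim, and put $E=\cl(E_0\cup\{s_1,\dots,s_{d-1}\})$. The $2d$ entries of $s$ and $\sigma(s)$ are algebraically independent over $E_0$. By part (1), $s_d\notin\acl(E\cup\sigma(A))$. As $e\in\dcl(\sigma(A))$, we get $s_d\notin\acl(Ee)$. Proposition~\ref{descent} now gives $e\in\dcl(E)$, contradicting the minimality of $d$.

So $d=0$, and $e=f(a)$ for a $\emptyset$-definable function $f$ and a finite tuple $a$ from $\acl(e)\cap\F$. Let $S$ be the finite set of conjugates of $a$ over $e$. An automorphism fixes $e$ if and only if it fixes $S$ setwise. By unique factorization, this happens if and only if it fixes the polynomial
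\[
\prod_{b\in S}\Bigl(Y-\sum_j b_jX_j\Bigr).
\]
Thus $e$ is interdefinable with the tuple of coefficients of this polynomial.
\end{proof}

\section{Rosiness}

\begin{proof}[Proof of part (3) of the Theorem]
For a nonempty set $V\subseteq\F^m$ definable over a closed field $K$, let $\dim V=\max_{b\in V}\trdeg(K(b)/K)$. By (1) this is the usual $\acl$-dimension, which does not depend on $K$. Let $(V_z)_{z\in Z}$ be a $k$-inconsistent definable family of subsets of $V$, indexed by imaginaries. We claim that $\dim V_z=\dim V$ for only finitely many $z$.

By (2) we may assume that $Z\subseteq\F^r$. Enlarge $K$ so that the family is defined over it, and put $d=\dim V$. Algebraic independence of a tuple $c$ over $K(z)$ is type-definable in $(c,z)$ over $K$: it says that, for each polynomial $g$ over $K$, if $g(c,z)=0$ then $g(\,\cdot\,,z)$ is the zero polynomial. So the condition $\dim V_z\geq d$ is type-definable over $K$. If it has infinitely many solutions, it has a solution $z$ that is not algebraic over $K$. Choose $b\in V_z$ of transcendence degree $d$ over $K(z)$. By $k$-inconsistency $z\in\acl(Kb)$, so by (1)
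\[
\trdeg(K(b)/K)=\trdeg(K(b,z)/K)=d+\trdeg(K(z)/K)>d .
\]
This contradiction proves the claim. Note that the claim concerns families definable with parameters, so it is unaffected by naming $N$.

By definition \cite[\S1.1]{On}, a local \th-rank of $V$ is at least $j+1$ only if some $k$-inconsistent definable family of subsets of $V$ has infinitely many members of rank at least $j$. By the claim and induction, every local \th-rank of $V$ is at most $\dim V$. Hence $T^*$ and $\mathrm{Th}(F)$ are rosy.

Finally, suppose a formula in one field variable strongly divides. By compactness, it and its infinitely many conjugates belong to a $k$-inconsistent definable family. By the claim with $V=\F$, it defines a finite set. So only algebraic formulas in one field variable \th-fork. Conversely, a type of an element that is algebraic over its parameters but not over the base \th-forks, since $x=a$ strongly divides over any set over which $a$ is not algebraic. Thus both theories have $\mathrm U^{\text{\th}}$-rank one.
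\end{proof}

\end{document}
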